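# Syzygies of Arbitrary Lawrence Ideals

Claude

*Autonomous unpublished manuscript*

**Abstract:** *Every Lawrence ideal, over every field, has a minimal free resolution supported on a finite CW complex. This removes the unimodularity hypothesis from a theorem of Bayer, Popescu and Sturmfels. The numbers of cells are bounded below by Möbius invariants of a matroid, with equality only for rescaled unimodular lattices. The complex cannot always be taken regular or independent of the field.*

## 1 Introduction

Let $k$ be a field and $L$ a sublattice of $\mathbb Z^n$ of rank $m\ge 1$. The *Lawrence ideal* of $L$ is
$$J_L=\langle\, x^ay^b-x^by^a \mid a-b\in L\,\rangle\ \subset\ S=k[x_1,\dots,x_n,y_1,\dots,y_n].$$
It has codimension $m$. The prime Lawrence ideals define the toric subvarieties of $(\mathbb P^1)^n$.

The lattice $L$ is *unimodular* if the maximal minors of a basis matrix lie in $\{0,\pm1\}$. For such $L$, Bayer, Popescu and Sturmfels [BPS, Theorem 3.5] proved that the hyperplanes $u_i\in\mathbb Z$ cut the torus $\mathbb RL/L$ into a cell complex which supports the minimal free resolution of $S/J_L$.

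For other lattices, the known general constructions each give up part of this statement. The hull resolution [BS] is cellular but need not be minimal. The hyperplane arrangement resolves the normalization of $S/J_L$ instead of the ring itself; see [BCSY], which builds on [HHL] and [BE]. Minimal resolutions of all toric rings are described in [CT] and [LMO], by posets and by sums over lattice paths, but not by cell complexes. Minimal cellular resolutions are known for special classes, such as generic lattice ideals [PS1] and codimension two [PS2]. They do not exist for formal reasons: Velasco [Ve] found a monomial ideal whose minimal resolution is supported on no CW complex.

We show that this never happens for a Lawrence ideal. As in [BW] and [Ve], cell complexes need not be regular.

**Theorem 1.1** *For every lattice $L\subset\mathbb Z^n$ and every field $k$ there is a simply connected CW complex $X$ with vertex set $L$, on which $L$ acts freely, such that $X/L$ is finite and supports the minimal free resolution of $S/J_L$.*

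*One complex $X$ can be chosen for a whole family of fields if and only if the multigraded Betti numbers of $J_L$ agree over these fields. If they agree over all fields, then $X/L$ can be chosen homotopy equivalent to the torus $\mathbb RL/L$.*

Our second result identifies the hyperplane arrangements of [BPS] as the smallest of these complexes. A *flat* of $L$ is a sublattice obtained by setting some coordinates to zero. Let $\mu$ be the Möbius function of the poset of flats, and put
$$\psi_i(L)=\sum_{\operatorname{rank}F=i}|\mu(0,F)|.$$
These numbers depend only on the matroid of $L$. They are the Betti numbers in the unimodular case [NPS], and also for closures of linear spaces in $(\mathbb P^1)^n$ [AB]. Call $L$ *scaled unimodular* if it arises from a unimodular lattice by multiplying the coordinates by positive integers $d_1,\dots,d_n$.

**Theorem 1.2** *Every lattice satisfies $\beta_i(S/J_L)\ge\psi_i(L)$ for all $i$. Moreover, the following are equivalent:*

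(a) *$L$ is scaled unimodular.*

(b) *A periodic hyperplane arrangement in $\mathbb RL$ supports the minimal resolution of $S/J_L$.*

(c) *$S/J_L$ is Cohen–Macaulay.*

(d) *$\beta_i(S/J_L)=\psi_i(L)$ for all $i$.*

(e) *$\beta_i(S/J_L)=\psi_i(L)$ for some $i$ with $2\le i\le m+1$.*

A first example is $L=\ker(1\ 1\ 2)$. Tile $\mathbb RL$ by the parallelograms with sides $(1,-1,0)$ and $(1,1,-1)$, and replace each by a tetrahedron on the same four vertices. This complex $X$ gives a quadrangle resolution in the sense of [PS2]. The Betti numbers are $1,4,4,1$, while $\psi=(1,3,2)$.

In Section 2 we show that the spaces which compute the Betti numbers of $J_L$ are suspensions. Section 3 uses this to build $X$ by an inductive construction, which involves choices. Theorem 1.2 is proved in Section 4. Section 5 shows that Theorem 1.1 is sharp: $X$ cannot always be regular, it can depend on $k$ even when $L$ has index two in a unimodular lattice, and the theorem fails for initial ideals of $J_L$ and for toric subvarieties of $(\mathbb P^2)^n$. Section 6 treats diagonals of toric varieties.

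## 2 Labeled complexes and lattice points in a box

We use the framework of [BS, §1]. Let $G\subset\mathbb Z^\nu$ be a set of pairwise incomparable vectors such that $G_c=\{g\in G\mid g\le c\}$ is finite for all $c$. Let $M$ be the $k[z_1,\dots,z_\nu]$-module generated by the Laurent monomials $z^g$, $g\in G$. Write $P$ for the poset of joins (coordinatewise maxima) $\bigvee U$ of nonempty finite sets $U\subset G$. All Betti degrees of $M$ lie in $P$.

A *labeled complex* is a CW complex $X$ with vertex set $G$ and a label $\ell(e)\in P$ on each cell $e$. We require that $\ell(g)=g$ for vertices, and that the cells with label $\le c$ form a finite subcomplex $X_{\le c}$. It defines a complex of free modules with differential
$$\partial e=\sum_{e'}[e:e']\;z^{\ell(e)-\ell(e')}\,e',$$
where $[e:e']$ is the incidence number. In degree $c$ this is the chain complex of $X_{\le c}$, which is empty or equal to $X_{\le\bigvee G_c}$. Thus $X$ supports a resolution of $M$ if and only if $X_{\le c}$ is $k$-acyclic for all $c\in P$.

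The full simplex $T$ on $G$, labeled by joins, supports the Taylor resolution. For $c\in P$ put
$$N_c=T_{<c}=\{\,U\subset G_c\mid \textstyle\bigvee U\ne c\,\}.$$
By [BS, §1],
$$\beta_{i,c}(M)=\dim_k\widetilde H_{i-1}(N_c;k).\tag{2.1}$$
A resolution supported on $X$ is minimal if and only if $X$ has exactly $\beta_{i,c}(M)$ cells of dimension $i$ and label $c$, for all $i$ and $c$.

**Lemma 2.1** *Let $c\in P\setminus G$. Let $Y$ be a finite labeled complex with vertex set $G_c$ and all labels $<c$, such that $Y_{\le d}$ is $k$-acyclic for all $d<c$ in $P$. Then some map $f:Y\to N_c$ induces an isomorphism on homology over $k$.*

*If these $Y_{\le d}$ are also simply connected, then $f$ induces isomorphisms on fundamental groups, and on homology with coefficients in any local system of $k$-vector spaces on $N_c$.*

**Proof.** Let $f$ be the identity on vertices. Extend it cell by cell, sending each cell with label $d$ into the contractible simplex $T_{\le d}$.

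For an order ideal $I$ of $P_{<c}$, let $Y_I$ and $T_I$ consist of the cells with labels in $I$. We prove the assertions for $Y_I\to T_I$ by induction on $|I|$. If $d$ is maximal in $I$, then
$$Y_I=Y_{I\setminus\{d\}}\cup Y_{\le d},\qquad Y_{I\setminus\{d\}}\cap Y_{\le d}=Y_{<d},$$
and likewise for $T$. The induction hypothesis applies to $I\setminus\{d\}$ and to $P_{<d}$, and $Y_{\le d}\to T_{\le d}$ is a map of $k$-acyclic spaces. The Mayer–Vietoris sequence gives the first claim.

If $Y_{\le d}$ is simply connected, local systems are constant on it and on $T_{\le d}$, so the same argument applies to them. Also $Y_{\le d}\to T_{\le d}$ is then an isomorphism of fundamental groupoids based at the vertices. By van Kampen's theorem for groupoids, this property passes to the union. ∎

For the Lawrence ideal we take $G=\{(u,-u)\mid u\in L\}\subset\mathbb Z^{2n}$, identify it with $L$, and write $M_L$ for the module. If $c=(a,b)$, then $G_c$ is the set of points of $L$ in the box $-b\le u\le a$. We have $c\in P$ exactly when each of these $2n$ bounds is attained. The next lemma is the special feature of Lawrence ideals on which Theorem 1.1 rests. Independence complexes of bipartite graphs are suspensions for a similar reason; compare [NR, §6].

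**Lemma 2.2** *For $M_L$ and any $c\in P\setminus G$, the complex $N_c$ is homotopy equivalent to a suspension. Its components have free fundamental groups.*

**Proof.** The box $c=(a,b)$ contains two lattice points, so $-b_i<a_i$ for some $i$. Split $G_c$ into the nonempty sets
$$A=\{u\in G_c\mid u_i=a_i\},\qquad B=\{u\in G_c\mid u_i<a_i\}.$$
No point of $A$ attains the bound $-b_i$, and no point of $B$ attains the bound $a_i$. So both $A$ and $B$ are faces of $N_c$.

Let $h:N_c\to[0,1]$ be the simplicial map sending $A$ to $0$ and $B$ to $1$. The open sets $\{h<1\}$ and $\{h>0\}$ deformation retract onto the simplices $A$ and $B$, and their intersection onto $Z=h^{-1}(1/2)$. Hence $N_c$ is homotopy equivalent to the suspension of $Z$. If $Z$ is empty, this is two points. Otherwise it is equivalent to a wedge of circles and of the suspensions of the components of $Z$, and the latter are simply connected. ∎

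## 3 From suspensions to minimal free resolutions

We need a variant of the classical construction of minimal cell structures; compare [Ha, §4.C].

**Lemma 3.1** *Let $Y$ be a nonempty finite CW complex whose components have free fundamental groups. Let $\mathcal K$ be a family of fields over which $b_j=\dim\widetilde H_j(Y;k)$ is constant for each $j$. By attaching $b_j$ cells of dimension $j+1$, for each $j\ge0$, one can make $Y$ simply connected and acyclic over all $k\in\mathcal K$.*

**Proof.** Connect the components by $b_0$ edges. The fundamental group is now free of rank $b_1$. Attach $b_1$ discs along a free basis. The result is simply connected, and its homology in degrees $\ge2$ is that of $Y$.

Suppose we have reached a finite simply connected complex $Z$ and an integer $r\ge2$ such that, over each $k\in\mathcal K$, the reduced Betti numbers of $Z$ are $0$ for $j<r$ and $b_j$ for $j\ge r$. For $0<j<r$ the group $H_j(Z;\mathbb Z)$ is then finite, of order invertible in $k$. By Serre's Hurewicz theorem [Se], $\pi_r(Z)$ is finitely generated, and the kernel and cokernel of $\pi_r(Z)\to H_r(Z;\mathbb Z)$ are also finite of order invertible in $k$. Therefore
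$$\pi_r(Z)\otimes k\cong H_r(Z;k)\qquad\text{for all }k\in\mathcal K.$$

Write $\pi_r(Z)=\mathbb Z/t_1\oplus\dots\oplus\mathbb Z/t_s$ with $t_1\mid\dots\mid t_s$, allowing $t_j=0$. The summands that survive tensoring with $k$ form a final segment, so they are the last $b_r$, whichever $k\in\mathcal K$ we take. Attach $(r+1)$-cells along cellular representatives of their generators. Their boundaries form a basis of $H_r(Z;k)$. Hence this kills $H_r$ and changes no other homology over $k$. Continue with $r+1$. Only finitely many $b_j$ are nonzero, so the process stops. ∎

**Theorem 3.2** *Let $M$ be as in Section 2, with $G$ invariant under translation by a lattice $\Lambda$. Suppose that the components of each $N_c$ have free fundamental groups, and that the numbers $\beta_{i,c}(M)$ agree over a family of fields $\mathcal K$. Then a $\Lambda$-equivariant labeled complex $X$ supports the minimal resolution of $M$ over all $k\in\mathcal K$, and $X_{\le c}$ is simply connected for each $c\in P$.*

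**Proof.** We construct the cells with label $c$ by induction on $|G_c|$. This number is $\Lambda$-invariant and strictly increasing on $P$. We maintain that $X_{\le c}$ is simply connected and acyclic over $\mathcal K$. The labels with $|G_c|=1$ are the vertices.

For $s\ge2$, choose one label $c$ in each $\Lambda$-orbit with $|G_c|=s$. The complex $Y=X_{<c}$ has been built already. By Lemma 2.1 its components have free fundamental groups, and by (2.1)
$$\dim\widetilde H_{i-1}(Y;k)=\beta_{i,c}(M)\qquad\text{for }k\in\mathcal K.$$
Apply Lemma 3.1 and give the new cells the label $c$. Since $\Lambda$ acts freely on $P$, translating the attaching maps defines the cells for the other labels in the orbit.

In the resulting complex $X$, every $X_{\le c}$ with $c\in P$ is acyclic, and exactly $\beta_{i,c}(M)$ cells of dimension $i$ have label $c$. ∎

**Proof of Theorem 1.1.** By Lemma 2.2, Theorem 3.2 applies to $M_L$ with $\Lambda=G$. Passing to the quotient by $L$ takes an equivariant minimal resolution of $M_L$ to the minimal $\mathbb Z^{2n}/\Lambda$-graded resolution of $S/J_L$ [BS, Theorem 3.2 and Corollary 3.3]. The latter has finite rank, so $X/L$ is finite. The space $X$ is the directed union of the $X_{\le c}$, hence simply connected.

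If one complex serves for several fields, counting its cells shows that the Betti numbers agree. If $\mathcal K$ contains all prime fields, then each $X_{\le c}$ is simply connected and acyclic over $\mathbb Z$. So $X$ is contractible and $X/L$ is a $K(L,1)$. ∎

The same complex resolves the fiber ideals of [BPS, §4]. Indeed, the monomials congruent to $x^ay^b$ modulo $J_L$ are the $x^{a+u}y^{b-u}$ with $u\in G_{(b,a)}$. So $X_{\le(b,a)}$, with shifted labels, supports the minimal resolution of the ideal they generate.

Call $X$ *strict* if every cell with label $c$ is attached to $X_{<c}$. This is the form of minimality used in [BPS] and [NPS].

**Proposition 3.3** *If $k$ has characteristic zero, the complex $X$ in Theorem 1.1 can be chosen strict.*

**Proof.** In the inductive step, the new edges and discs can be attached to $Y$ itself. So it suffices to show that $H_j(Y;\mathbb Q)$ is spanned by images of spheres for $j\ge2$. This holds for $N_c$ by the proof of Lemma 2.2, since a simply connected suspension has a surjective rational Hurewicz map [FHT, §24]. By Lemma 2.1, $f$ induces rational homology isomorphisms between the universal covers of corresponding components. By the Whitehead–Serre theorem it induces isomorphisms on $\pi_j\otimes\mathbb Q$. The property therefore passes to $Y$. ∎

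## 4 Flats and the number of cells

Let $X$ be any equivariant labeled complex supporting the minimal resolution of $M_L$. To a label $c=(a,b)$ we associate the flat
$$F(c)=\{\,u\in L\mid u_i=0\text{ whenever }a_i+b_i=0\,\}.$$
For a flat $F$, we have $F(c)\subset F$ if and only if $G_c$ lies in one coset of $F$. The cells with such labels form a subcomplex $X_F$. It has one component for each coset of $F$. Each component is a directed union of complexes $X_{\le c}$, so it is $k$-acyclic. The component containing $0$ supports the minimal resolution of $M_F$.

Let $K$ be the fraction field of the group algebra $k[L]$, and put
$$C_F=C_\bullet(X_F;k)\otimes_{k[L]}K,\qquad D_F=C_F\Big/\sum_{F'\subsetneq F}C_{F'}.$$
The homology of $C_F$ is $k[L/F]\otimes_{k[L]}K$, in degree $0$. Thus $C_F$ is exact for $F\neq0$, while for $F=0$ it is $K$ in degree $0$. The complex $D_F$ has as a basis the orbits of cells with $F(c)=F$.

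**Lemma 4.1** *The homology of $D_F$ is concentrated in degree $\operatorname{rank}F$, where it has dimension $|\mu(0,F)|$.*

**Proof.** Let $E$ be the complex of $K$-vector spaces whose basis in degree $j\ge0$ consists of the chains of flats $0<F_1<\dots<F_j$, with the simplicial boundary. Let $E_F$ be spanned by the chains of flats contained in $F$. For $F\neq0$ it is the augmented chain complex of a cone, hence exact.

Since $C_F$ is exact for $F\ne0$, the identity of $K$ in degree $0$ extends, one basis element at a time, to a chain map $E\to C_L$ sending each $E_F$ into $C_F$. Each $E_F\to C_F$ is a quasi-isomorphism. The Mayer–Vietoris induction of Lemma 2.1 gives the same for sums over order ideals of flats. Hence $D_F$ has the homology of $E_F/\sum_{F'\subsetneq F}E_{F'}$.

For $F\ne0$ this is the reduced homology of the open interval $(0,F)$, shifted by two. The interval $[0,F]$ is dual to a geometric lattice. By Folkman's theorem [Fo], the reduced homology of $(0,F)$ lies in degree $\operatorname{rank}F-2$ and has dimension $|\mu(0,F)|$. ∎

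Let $\beta_i^F$ be the dimension of $D_F$ in degree $i$, and $q_i^F$ the rank of its differential from degree $i+1$ to degree $i$. Lemma 4.1 says that
$$\beta_i^F=q_{i-1}^F+q_i^F+\begin{cases}|\mu(0,F)|&\text{if }i=\operatorname{rank}F,\\ 0&\text{otherwise.}\end{cases}\tag{4.1}$$
Summing over all flats gives
$$\varepsilon_i(L):=\beta_i(S/J_L)-\psi_i(L)=\sum_F\,(q_{i-1}^F+q_i^F)\ \ge\ 0.\tag{4.2}$$
This is the inequality of Theorem 1.2. Restricting the sum shows that $\varepsilon_i(L)\ge\varepsilon_i(F)$ for every flat $F$.

We turn to the case of equality. A *basis* is a set $B$ of $m$ coordinates onto which $L$ projects injectively; write $L_B$ for the image. Its *fundamental circuits* are generators $w_j$, $j\in B$, of the rank one flats vanishing on $B\setminus\{j\}$. They generate $L$ if and only if $L_B$ is *diagonal*, that is, of the form $\bigoplus_{i\in B}d_i\mathbb Z$. In that case $d_i$ is the greatest common divisor of all $i$-th coordinates in $L$. Hence $L$ is scaled unimodular if and only if every $L_B$ is diagonal.

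**Lemma 4.2** *If $L$ is not scaled unimodular, then $\beta_{m+1}(S/J_L)>0$.*

**Proof.** Choose $B$ with $L_B$ not diagonal. If we delete the coordinates outside $B$ from all labels, then $X$ supports a resolution of $M_{L_B}$, because the subcomplexes to be tested are among the $X_{\le c}$. So it suffices to treat $L=L_B\subset\mathbb Z^m$ and to show that $R=S/J_L$ is not Cohen–Macaulay.

Let $t_i>0$ be minimal with $t_ie_i\in L$. Since $y_i^{t_i}=x_i^{t_i}$ in $R$, the ring $k[x]$ is a Noether normalization of $R$. We show that $R$ is not free over it. Note that
$$R/\langle x\rangle=k[y]/\langle\, y^v\mid 0\ne v\in L\cap\mathbb N^m\rangle .$$

As $L$ is not diagonal, it contains a nonzero $v$ with $0\le v_i<t_i$ for all $i$. Choose $v$ coordinatewise minimal, say with $v_1>0$. Put $b=v-v_1e_1$ and $b'=(t_1-v_1)e_1$. Then $y^b$ and $y^{b'}$ are distinct nonzero monomials of $R/\langle x\rangle$, so they belong to a minimal generating set of $R$ over $k[x]$. But $b-b'\in L$ gives the relation $x^{b'}y^b=x^by^{b'}$. ∎

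**Proof of Theorem 1.2.** Assume (a). Then $J_L$ is the extension of a unimodular Lawrence ideal along the flat map $x_i\mapsto x_i^{d_i}$, $y_i\mapsto y_i^{d_i}$. By [BPS, Theorem 3.5] we may take $X$ to be the arrangement $u_i\in d_i\mathbb Z$, which proves (b). A face with label $c$ has dimension $\operatorname{rank}F(c)$. So all $q_i^F$ vanish, which proves (d).

Next, (b) gives a resolution of length $m$, hence (c), and (c) implies (a) by Lemma 4.2. Clearly (d) implies (e).

Suppose now that (a) fails, and let $2\le i\le m+1$. We must show $\varepsilon_i(L)>0$. Let $F$ be a flat of least rank $r$ which is not scaled unimodular. Then $r\ge2$.

If $i>r$, choose a flat $F'\supset F$ of rank $i-1$. Lemma 4.2 gives $\varepsilon_{r+1}(F')\ge\varepsilon_{r+1}(F)>0$, so $F'$ is not scaled unimodular. By Lemma 4.2 again, $\varepsilon_i(L)\ge\varepsilon_i(F')>0$.

If $i\le r$, we replace $L$ by $F$. Thus $2\le i\le m$ and all proper flats are scaled unimodular.

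*Case $m=2$.* The proper flats define principal ideals, so all cells of dimension $\ge2$ belong to $D_L$. By Lemma 4.2 there is a $3$-cell, and its differential is nonzero by minimality. Hence $q_2^L>0$ and $\varepsilon_2(L)>0$.

*Case $m\ge3$.* Let $L'$ be generated by the fundamental circuits of a basis $B$. We claim that $L'$ does not depend on $B$. It suffices to compare $B$ with a basis $B\setminus\{j\}\cup\{l\}$. They share the circuit $w_j$. For $h\in B\setminus\{j\}$, their circuits $w_h$ and $w'_h$ lie in the rank two flat vanishing on $B\setminus\{h,j\}$. That flat is scaled unimodular, so it is generated by $w_h,w_j$ and also by $w'_h,w_j$. This proves the claim.

It follows that $L'$ is scaled unimodular, so $L'\ne L$. Also $L'$ contains all rank one flats of $L$, and therefore all proper flats.

Delete the coordinates which vanish identically on $L$, and grade $S$ by $\deg x_j=\deg y_j=e_j$. Call a degree *full* if all its coordinates are positive. Then $\beta_j^L$ is the dimension of the full part of $\operatorname{Tor}_j(S/J_L,k)$. For the scaled unimodular lattice $L'$, this full part vanishes unless $j=m$.

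Vectors of $L\setminus L'$ have no zero coordinate. So the nonzero module $Q=J_L/J_{L'}$ is generated in full degrees, and all its syzygies have full degrees. The sequence $0\to Q\to S/J_{L'}\to S/J_L\to0$ now gives $\beta_j^L=\beta_{j-1}(Q)$ for $j<m$. By (4.1),
$$q_j^L=\beta_{j-1}(Q)-\beta_{j-2}(Q)+\dots\pm\beta_0(Q)\qquad(1\le j<m).$$
As $Q$ is a torsion module, this is the rank of the $j$-th differential in its minimal resolution. That rank is positive, because $Q$ has codimension at least $m$, and hence projective dimension at least $m$. Taking $j=i-1$ in (4.2) gives $\varepsilon_i(L)>0$. ∎

## 5 Lawrence ideals arising from simplicial complexes and graphs

Let $\Delta$ be a simplicial complex with vertex set $W$, other than the full simplex. Let $L_\Delta\subset\mathbb Z^\Delta$ be the lattice of vectors
$$u_\sigma=\sum_{w\notin\sigma}\lambda_w\qquad(\lambda\in\mathbb Z^W),$$
where $\sigma$ runs over all faces, including $\emptyset$. Let $p_w$ be the image of the $w$-th unit vector. The monomials $x^{p_w}$ generate, up to a common factor, the nearly Scarf ideal of $\Delta$ used in [Ve].

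**Lemma 5.1** *The box $c=[0,1]^\Delta$ contains exactly the points $0$ and $p_w$, $w\in W$, of $L_\Delta$. The complex $N_c$ is the union of the simplex on $W$ and the cone $0*\Delta$. It is homotopy equivalent to the suspension of $\Delta$.*

**Proof.** We have $\lambda_w=u_\emptyset-u_{\{w\}}$ and $\sum\lambda_w=u_\emptyset$. For $u$ in the box, $u_\emptyset=1$ forces $\lambda$ to be a unit vector, and $u_\emptyset=0$ forces $\lambda=0$. A set of these points is a face of $N_c$ if and only if some coordinate is constant on it. The coordinate $\sigma$ is $0$ on $\sigma\cup\{0\}$ and $1$ on $W\setminus\sigma$. ∎

For monomial ideals, a failure of regularity as in part (a) below was found in [RW].

**Proposition 5.2** (a) *If $\Delta$ triangulates the $2$-torus, then over no field does a regular complex $X$ support the minimal resolution of $M_{L_\Delta}$.*

(b) *If $\Delta$ triangulates $\mathbb{CP}^p$ and $k$ has characteristic $p>0$, then no strict complex does.*

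**Proof.** Let $X$ support the minimal resolution, and let $c$ be as in Lemma 5.1. The cells with label $c$ form a basis of
$$H_\bullet(X_{\le c},X_{<c};k)\cong\widetilde H_{\bullet-1}(X_{<c};k).\tag{5.1}$$

(a) Suppose $X$ is regular. For a nonempty face $U$ of $N_c$, the box $\bigvee U$ contains no lattice point outside $U$. If $U\subset W$, the coordinates $\emptyset$ and $\{w\}$, $w\notin U$, exclude the other points. If $U=\sigma\cup\{0\}$, the coordinate $\sigma$ does.

So the labels below $c$ correspond to the faces $U$. By (2.1) each carries a single cell $e_U$, of dimension $|U|-1$. The cells $e_{U'}$ with $U'\subset U$ give the Taylor resolution, up to rescaling its basis, so all incidences of a simplex occur. Thus $X_{<c}$ has the face poset of $N_c$, and by regularity we may identify the two.

Since $H_3(N_c;k)\neq0$, there is a $4$-cell with label $c$. Its boundary is a $3$-sphere $Z$, which is a subcomplex of $X_{<c}$ by regularity and minimality. By (5.1) its homology class is nonzero. So $Z$ is not inside the simplex on $W$, and it contains the vertex $0$. The link of $0$ in $Z$ is a subcomplex of $\Delta$ with the homology of a $2$-sphere. The torus has no such subcomplex.

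(b) If $X$ is strict, then (5.1) and Lemma 2.1 show that $H_{2p+1}(N_c;k)\ne0$ is spanned by images of spheres. But the Steenrod operation $P^1$ (for $p=2$, $Sq^2$) maps $H^3(N_c;\mathbb F_p)$ onto $H^{2p+1}(N_c;\mathbb F_p)$. So every map $S^{2p+1}\to N_c$ is zero on this group. ∎

The next obstruction is a variant of Velasco's idea [Ve] of using the fundamental group. Let
$$\pi=\langle\, s,t\mid s^2,\ t^3,\ (st)^7\,\rangle .$$
This group is perfect. It acts properly on the hyperbolic plane with quotient $S^2$, so $H_2(\pi;\mathbb Z)$ has rank one and $H_2(\pi;k)\ne0$ for every field $k$.

**Lemma 5.3** *Let $M$ be as in Section 2. If some $N_c$ is connected with fundamental group $\pi$, then over no field does a CW complex support the minimal resolution of $M$.*

**Proof.** Suppose $X$ does. By Lemma 2.1, the composite $X_{<c}\to N_c\to K(\pi,1)$ is surjective on $H_2(-;k)$. By (2.1) all cells with label $c$ have dimension at least $3$. So the composite extends over $X_{\le c}$, which is $k$-acyclic. This contradicts $H_2(\pi;k)\neq0$. ∎

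In the unimodular case all initial ideals of $J_L$ have minimal cellular resolutions with the same Betti numbers [BPS, §4]. Boocher and Robeva [BR] showed that in general the Betti numbers can differ. Cellularity is lost too, and Theorem 1.1 is special to products of lines.

**Proposition 5.4** *Each of the following classes contains an ideal which has no minimal cellular resolution over any field:*

(a) *initial ideals of Lawrence ideals;*

(b) *ideals of toric subvarieties of $(\mathbb P^2)^n$.*

**Proof.** (a) Let $\Delta$ be connected with fundamental group $\pi$, and take a lexicographic order with $x_\emptyset$ first. By Lemma 5.1, the minimal generators of the initial ideal of $J_{L_\Delta}$ which divide $\prod_\sigma x_\sigma$ are the $x^{p_w}$. In this degree $N_c=\Delta$, so Lemma 5.3 applies.

(b) In the three relators of $\pi$, replace $s$ by the string $AB_1B_0$ and $t$ by $AB_2B_0$. Read the resulting words as disjoint cycles with colored vertices. Join their initial vertices by two edges to get a connected graph $\Gamma$. Let $A,B_0,B_1,B_2$ denote the color classes, and put $B=B_0\cup B_1\cup B_2$.

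The complex with facets $B$, $A\cup B_0$, $A\cup B_1$, $A\cup B_2$ contains $\Gamma$. It is homotopy equivalent to the suspension of three points. Its fundamental group is free on $s,t$, and the cycles of $\Gamma$ spell the relators. Adding a cone $v*\Gamma$ gives a complex $\Delta$ with fundamental group $\pi$.

Consider the following partitions of its vertex set $W$, where $\sigma$ runs over the vertices and edges of $\Gamma$:
$$(A,\ B,\ \{v\}),\qquad(A\cup B_j,\ B\setminus B_j,\ \{v\}),\qquad(\sigma\cup\{v\},\ A\setminus\sigma,\ B\setminus\sigma).$$
All parts are faces of $\Delta$, and every facet occurs. Let $n$ be the number of partitions, and let $\rho:\mathbb Z^W\to\mathbb Z^{3n}$ record the sums over all parts. This is a split injection. So $\Lambda=\rho(\{\sum\lambda_w=0\})$ defines a prime lattice ideal, homogeneous in each of the $n$ triples of variables.

Suppose $\sum\lambda_w=1$ and $\rho(\lambda)\ge0$. Then $\lambda_v\in\{0,1\}$. If $\lambda_v=0$, the parts $\{w,v\}$ give $\lambda\ge0$. If $\lambda_v=1$, the sums over $A$ and $B$ vanish, and the parts $A\setminus\{w\}$, $B\setminus\{w\}$ give $\lambda_w\le0$ for $w\ne v$. In both cases $\lambda$ is a unit vector.

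Hence for $G=\Lambda$ and $c=\rho(e_v)$ we have $G_c=\{c-\rho(e_w)\mid w\in W\}$. A subset of $W$ is a face of $N_c$ exactly when it lies in a part. So $N_c=\Delta$, and Lemma 5.3 applies. ∎

The Betti numbers of a unimodular Lawrence ideal do not depend on $k$ [BPS, Corollary 3.6]. This fails as soon as maximal minors $\pm2$ are allowed.

**Proposition 5.5** *For every prime $p$ there is a lattice $L$, of index two in the lattice of circulations of a directed graph, whose Lawrence ideal has different Betti numbers in characteristics $0$ and $p$.*

**Proof.** Up to homotopy, the suspension of any finite complex is the independence complex of a bipartite graph [NR, §6]. Choose a bipartite graph $H$, with sides $A$ and $B$, whose independence complex has $p$-torsion in homology. Then $H$ has no isolated vertex.

Form a directed graph with *outer* arcs $s\to a$ and $b\to t$ for $a\in A$, $b\in B$, and *middle* arcs $a\to b$ for the edges of $H$. Take each of these arcs twice, with marks $0$ and $1$, and add one arc $t\to s$. Let $L$ consist of the integer circulations with even total flow on the arcs marked $1$.

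Let $c$ be the box with flow $1$ on $t\to s$ and flows in $[0,1]$ elsewhere. Its lattice points are the paths from $s$ to $t$ with even sum of marks, and $c\in P$. If all paths in a set use some marked arc, then none uses its twin. So a set of paths is a face of $N_c$ exactly when it avoids some marked arc. Thus $N_c$ also computes the Betti numbers, in top squarefree degree, of the monomial ideal generated by the even paths. By Hochster's formula,
$$\sum_i\beta_{i,c}(M_L)=\dim\widetilde H_\bullet(\Omega;k),$$
where $\Omega$ is the complex of sets of marked arcs containing no even path.

Call a set of outer arcs *blocking* if adding any middle arc creates an even path. The faces of $\Omega$ whose outer part is not blocking form a subcomplex $\Omega'$. For a fixed such outer part, the permitted sets of middle arcs form a nonempty simplex. Filtering by the size of the outer part shows that $\Omega'$ is acyclic. The remaining faces of $\Omega$ are the blocking sets.

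A set is blocking if and only if it omits at most one outer arc at each vertex of $H$, and the vertices where it omits one are independent. So the complements of blocking sets form the complex $\Theta$ of independent sets of $H$ with a mark on each element. Up to reindexing, $H_\bullet(\Omega,\Omega';k)$ is the reduced cohomology of $\Theta$. Forgetting marks retracts $\Theta$ onto the independence complex of $H$. Hence $\Theta$ has $p$-torsion, and the sum above is larger in characteristic $p$ than in characteristic $0$. ∎

## 6 The diagonal embedding of a toric variety

Let $V$ be a smooth complete toric variety of dimension $m$ with $n$ rays, and let $L\subset\mathbb Z^n$ be its lattice of principal divisors. The homogeneous coordinate ring of $V\times V$ is $S$, and the ideal of the diagonal is $J_L$ [BPS, Proposition 6.1]. The ray generators are primitive, so $L$ is scaled unimodular only if it is unimodular. Theorems 1.1 and 1.2 give the following.

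**Corollary 6.1** *The minimal resolution of the ideal of the diagonal of $V$ is cellular. It sheafifies to a resolution of the diagonal which starts with $\mathcal O_{V\times V}$ and has one exterior product of line bundles for each cell of $X/L$. Its $i$-th term has rank at least $\psi_i(L)$. Its length is $m$ if $L$ is unimodular, and is greater than $m$ otherwise.* ∎

The resolution of [HHL] always has length $m$, but its first term has one summand for each vertex of the toric arrangement. The resolution of Corollary 6.1 keeps a single summand there, and is longer exactly when $L$ is not unimodular.
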